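\documentclass[12pt,oneside]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newenvironment{proof}
{\begin{trivlist} \item \textsc{Proof:}~} {\hfill $\Box$
\end{trivlist}}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\ua}{\underline{a}}
\newcommand{\um}{\underline{m}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}

\begin{document}

\title{A short proof of quantifier elimination for o-minimal structures expanded by a valuational cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be an o-minimal expansion of a group and $C$ a cut in $R$. Ealy and Ma\v{r}\'ikov\'a proved that if Morley sequences in $C$ satisfy a symmetry condition, then the theory of $(R,C)$, with suitable constants, has quantifier elimination, a universal axiomatization and definable Skolem functions. We give a short proof of their theorem, with explicit axioms. The main step shows that, under their condition, a sequence is a Morley sequence as soon as each pair of consecutive terms is one.
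\end{abstract}

\section{Introduction}

Let $R$ be an o-minimal expansion of an ordered group in a language $\Lang_0$, and let $C$ be a {\em cut\/} in $R$. By this we mean a nonempty, proper, downward closed subset which has no largest element and whose complement has no least element. As in \cite{em}, the theory $T_0$ of $R$ is taken to have quantifier elimination and universal axioms.\footnote{Given quantifier elimination, universal axioms exist once $\Lang_0$ has symbols for all $\emptyset$-definable functions and a nonzero element is named. One of the constants introduced below can serve as this element.}

The main theorem of Ealy and Ma\v{r}\'ikov\'a \cite[Theorem 4.12]{em} concerns cuts with a symmetry property called $\ast$ (Definition \ref{star}). It says that for such a cut, once a cofinal sequence in $C$ and a coinitial sequence in $R\setminus C$ are named, the theory of $(R,C)$ is universally axiomatizable, eliminates quantifiers and has definable Skolem functions. We reprove it, with the same hypotheses, as Theorem \ref{qe}.

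Theirs is the only earlier proof known to us, and it builds on \cite{mc}. From a uniform version of the Baisalov--Poizat elimination of quantifiers for traces \cite{bp}, they derive a criterion for a simple extension of $(R,C)$ to be elementary (Theorem 3.1 of \cite{em}). In order to apply it repeatedly, they show that $\ast$ passes to three kinds of extensions (Lemma 2.10). They then build up a model by transfinite induction, adjoining generators in a special order, and finally remove the restriction on the order (Lemmas 4.1--4.7).

None of these steps is needed here, and no result of \cite{em} or \cite{mc} is assumed. We use $\ast$ over one fixed base, to show that Morley sequences in the cut can be recognized from their consecutive pairs (Proposition \ref{chains}). This is the new step. It makes available the argument that van den Dries and Lewenberg gave for $T$-convex subrings \cite[3.6 and 3.10]{dl}, which Laskowski and Shaw adapted to certain convex subgroups \cite[Section 4]{ls}. The iteration in Lemma \ref{oneside} and the embedding in Theorem \ref{qe} come from that argument. The conclusion of Proposition \ref{chains} says that the type of the cut is {\em trivial\/} in the sense of Moconja and Tanovi\'c \cite{mt}. The relation $\ll$ used to express it appears in \cite{mt}, and as the order of the Archimedean ladder in Rast, Sahota \cite{rs}.

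\bigskip\noindent
We now fix notation. Put $D=R\setminus C$, let $(c_i)_{i\in I}$ be cofinal in $C$ and $(d_j)_{j\in J}$ coinitial in $D$, and let $R_0$ be the substructure of $R$ that these elements generate. The language $\Lang_{R_0}$ consists of $\Lang_0$, a predicate $C$, and constants for the $c_i$ and $d_j$. The theory of $(R,C)$ in this language is $T_{R_0}$.

We let $\R\succeq R$ be a monster model of $T_0$; it carries no predicate for the cut. Types, automorphisms and definability refer to $\Lang_0$ unless we say otherwise. Every substructure $M$ of $\R$ is elementary, so the substructure $M\langle A\rangle$ generated by $A$ over $M$ is the definable closure of $M\cup A$. The set
\[P=\{a\in\R\colon C<a<D\}\]
consists of the realizations of a single type over $R_0$. For $A\subseteq\R$ we write
\[P(A)=P\cap R_0\langle A\rangle .\]

Besides the description of 1-types by the order, we use two basic results on o-minimality: the monotonicity theorem \cite[Chapter 3]{book}, and its consequence that definable closure has the exchange property. The next observation is well known (compare \cite[Fact 1.1]{em}).

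\begin{fact}\label{increasing}
Let $M\preceq\R$ and $a\in\R\setminus M$, and let $f$ be an $M$-definable function with $f(a)\equiv_M a$. Then $f$ is strictly increasing on an $M$-definable open interval containing $a$.
\end{fact}
\begin{proof}
On some such interval $f$ is constant or strictly monotone. It is not constant, since $f(a)\notin M$. If $f(a)=a$, then $f$ is the identity near $a$. Otherwise $a$ and $f(a)$ are distinct points of the interval, and $f$ preserves their order because $(a,f(a))\equiv_M(f(a),f(f(a)))$.
\end{proof}

\section{Morley sequences in a cut with property $\ast$}

Let $p\in S_1(\R)$ be the type of an element above $C$ and below every upper bound of $C$ in $\R$. Dually, let $q\in S_1(\R)$ be the type of an element below $D$ and above every lower bound of $D$ in $\R$. Both are $R_0$-invariant. Recall that $t_1,\dots,t_n$ is a {\em Morley sequence in $p$ over $B$\/} if $t_i\models p|_{Bt_1\dots t_{i-1}}$ for each $i$, and similarly for $q$.

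\begin{definition}\label{star}
The cut $C$ has {\em property $\ast$\/} if reversing any finite Morley sequence in $p$ over $R$ gives a Morley sequence in $q$ over $R$.
\end{definition}

This is one of the three equivalent conditions that make up the definition in \cite{em}; the other two are treated in the Appendix. {\em From here through Section 4 we assume that $C$ has property $\ast$.}

Call a tuple $(a_1,\dots,a_n)$ from $P$ {\em Morley\/} if $a_i>P(a_1,\dots,a_{i-1})$ for each $i$, that is, if it is a Morley sequence in $q$ over $R_0$. A Morley tuple is independent over $R_0$ in the sense of definable closure. Since $q$ is $R_0$-invariant, the Morley $n$-tuples are the realizations of one complete type over $R_0$.

\begin{lemma}\label{sym}
A tuple $(a_1,\dots,a_n)$ from $P$ is Morley if and only if $a_i<P(a_{i+1},\dots,a_n)$ for each $i$.
\end{lemma}
\begin{proof}
The second condition says that $a_n,\dots,a_1$ is a Morley sequence in $p$ over $R_0$, so it too describes one complete type over $R_0$. A Morley sequence over $R$ is also one over $R_0$. Hence, by $\ast$, the two types have a common realization, and so they are equal.
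\end{proof}

For $a,b\in P$ we write $a\ll b$ if $P(a)<b$, or equivalently, by the lemma, if $a<P(b)$. This relation is invariant under automorphisms over $R_0$. Its two descriptions show that, within $P$,
\[a'\leq a\ll b\leq b'\quad\mbox{implies}\quad a'\ll b'.\]
A {\em chain\/} is a tuple $(a_1,\dots,a_n)$ from $P$ with $a_1\ll a_2\ll\dots\ll a_n$.

\begin{proposition}\label{chains}
Every chain is Morley.
\end{proposition}
\begin{proof}
For length at most $2$ this holds by definition. Let $n\geq2$ and assume that all chains of length $n$ are Morley. In particular, they all have the same type over $R_0$.

Suppose that the chain $(b_0,\dots,b_n)$ is not Morley. Since $(b_0,\dots,b_{n-1})$ is Morley, some element of $P(b_0,\dots,b_{n-1})$ is $\geq b_n$, hence $\gg b_{n-1}$. Since $(b_1,\dots,b_n)$ is Morley, Lemma \ref{sym} shows that some element of $P(b_1,\dots,b_n)$ is $\leq b_0$, hence $\ll b_1$. Thus there are $R_0$-definable functions $f$ and $g$ such that, for every chain $\ux=(x_1,\dots,x_n)$, the values $f(\ux)$ and $g(\ux)$ lie in $P$ and
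\[g(\ux)\ll x_1,\qquad x_n\ll f(\ux).\]

Take a chain $(\ua,u)$, where $\ua=(a_1,\dots,a_{n-1})$, and put $a_n=f(\ua,u)$. Then $u\ll a_n$, so $(\ua,a_n)$ is a chain of length $n$ and is Morley. For $n<i<2n$, successively choose $a_i\in P$ above $P(u,a_1,\dots,a_{i-1})$. Then both $(u,a_n,\dots,a_{2n-1})$ and $(a_1,\dots,a_{2n-1})$ are Morley, and Lemma \ref{sym} gives
\begin{equation}\label{below}
u<P(a_n,\dots,a_{2n-1}),\qquad a_1<P(a_2,\dots,a_{2n-1}).
\end{equation}

Put $v=g(a_n,\dots,a_{2n-1})$. By the choice of $g$ and the first half of (\ref{below}),
\[a_{n-1}\ll u<v\ll a_n.\]
So $(a_2,\dots,a_{n-1},v,a_n)$ is a chain of length $n$, and is therefore Morley. (For $n=2$ it is the pair $(v,a_2)$.) By the second half of (\ref{below}), we have $a_1<P(a_2,\dots,a_{n-1},v,a_n)$. Lemma \ref{sym} now shows that $(\ua,v,a_n)$ is Morley. Since $(\ua,v)$ is a chain, $f(\ua,v)\in P(\ua,v)$, and we conclude that
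\[f(\ua,v)<a_n=f(\ua,u).\]
But $u<v$, and $u$, $v$ and $f(\ua,u)$ all realize $q|_{R_0\langle\ua\rangle}$. This contradicts Fact \ref{increasing} for the function $x\mapsto f(\ua,x)$.
\end{proof}

\begin{corollary}\label{room}
For each $a\in P$, the set $P(a)$ has elements on both sides of $a$.
\end{corollary}
\begin{proof}
Take $x<z$ in $P$. The triple $(x,\frac{x+z}{2},z)$ is dependent, so it is not a chain. Hence there are $b<b'$ in $P$ for which $b\ll b'$ fails. Then $P(b)$ has an element $\geq b'>b$, and $P(b')$ has an element $\leq b<b'$. Both $b$ and $b'$ have the same type as $a$ over $R_0$.
\end{proof}

\section{Simple extensions}

Let $U$ be the universal $\Lang_{R_0}$-theory consisting of
\begin{enumerate}
\item universal axioms for $T_0$, and the quantifier-free sentences true in $(R,C)$;
\item the statement that $C$ is downward closed;
\item all sentences true in $(R,C)$ of the form
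\begin{equation}\label{axiom}
\forall x\,\big((c_i<x\wedge C(x))\rightarrow C(f(x))\big),
\end{equation}
where $i\in I$ and $f(x)$ is an $\Lang_{R_0}$-term.
\end{enumerate}
Thus $(R,C)\models U$. If $(N,C)\models U$, we write $C(N)$ for the interpretation of the predicate. By the first group of axioms, the $\Lang_0$-structure $N$ embeds in $\R$ over $R_0$, so in the next two lemmas we assume $R_0\preceq N\preceq\R$.

\begin{lemma}\label{models}
Let $(N,C)\models U$.
\begin{itemize}
\item[$a)$] If $a,b\in P\cap N$, $a\in C(N)$ and $b\notin C(N)$, then $a\ll b$.
\item[$b)$] $C(N)$ is a cut in $N$.
\end{itemize}
\end{lemma}
\begin{proof}
For $a)$, it is enough to show that $P(a)\subseteq C(N)$. Let $f$ be a term with $f(a)\in P$. By Fact \ref{increasing}, $f$ is strictly increasing on some interval $(c_i,d_j)$ of $\R$. For $c\in C(R)$ with $c>c_i$ we get $f(c)<f(a)<D$, so $f(c)\in C(R)$. Hence (\ref{axiom}) belongs to $U$, and $f(a)\in C(N)$.

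For $b)$, note that $C(N)$ is downward closed and contains every $c_i$ and no $d_j$. A largest element $a$ of $C(N)$ would thus lie in $P$. By Corollary \ref{room} there would be $b\in P(a)$ with $b>a$, and $a)$ would give $P(a)<b$, which is absurd. Likewise, a least element $b$ of $N\setminus C(N)$ would lie in $P$, there would be $a\in P(b)$ with $a<b$, and $a)$ would give $a<P(b)$.
\end{proof}

We say that $b$ {\em realizes the cut\/} $C(M)$ if $C(M)<b<M\setminus C(M)$.

\begin{lemma}\label{oneside}
Let $(M,C)\subseteq(N,C)$ be models of $U$, and let $a\in N$. The realizations of the cut $C(M)$ in $M\langle a\rangle$ lie either all inside $C(N)$ or all outside it.
\end{lemma}
\begin{proof}
Suppose that $b_0\in C(N)$ and $b_1\notin C(N)$ are two such realizations. They lie in $P$, so $b_0\ll b_1$ by Lemma \ref{models}. By exchange $M\langle b_0\rangle=M\langle a\rangle$, so $b_1=f(\um,b_0)$ for a term $f$ and a finite tuple $\um$ from $M$. Define $b_{k+1}=f(\um,b_k)$ for $k\geq1$.

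Since $b_0\equiv_M b_1$, some automorphism of $\R$ over $M$ sends $b_0$ to $b_1$. It then sends each $b_k$ to $b_{k+1}$, and hence
\[b_0\ll b_1\ll b_2\ll\cdots.\]
By Proposition \ref{chains}, the $b_k$ form an infinite independent set over $R_0$. This is impossible, as they all lie in $R_0\langle\um,b_0\rangle$, which has finite rank over $R_0$.
\end{proof}

\section{Quantifier elimination}

We use the following standard test \cite[Corollary 3.1.6]{marker}.

\begin{fact}\label{test}
A theory eliminates quantifiers if, whenever $N_1$ and $N_2$ are models with a common substructure $M$, every quantifier-free formula over $M$ in one variable that has a solution in $N_1$ also has a solution in $N_2$.
\end{fact}

\begin{theorem}[Ealy, Ma\v{r}\'ikov\'a]\label{qe}
Let $C$ be a cut in $R$ with property $\ast$, and let $T_{R_0}$ be the theory of $(R,C)$ with constants for a cofinal sequence in $C$ and a coinitial sequence in $R\setminus C$. Then $T_{R_0}$ is axiomatized by the universal theory $U$, eliminates quantifiers, and has definable Skolem functions.
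\end{theorem}
\begin{proof}
We first show that $U$ eliminates quantifiers. Let $(N,C)\models U$, let $(M,C)$ be a substructure, and let $a\in N$. Since $U$ is universal, $(M,C)\models U$. Let $(M',C)$ be an $|M|^+$-saturated elementary extension of $(M,C)$. It suffices to embed $(M\langle a\rangle,C)$ in $(M',C)$ over $M$: every quantifier-free formula over $M$ satisfied by $a$ then has a solution in $M'$, hence in $M$, and Fact \ref{test} applies.

By saturation there are $\Lang_0$-embeddings $M\langle a\rangle\to M'$ over $M$. Each of them respects the predicate at any element that does not realize the cut $C(M)$, since such an element is bounded above by a member of $C(M)$ or below by a member of $M\setminus C(M)$. So we may assume that some $b\in M\langle a\rangle$ realizes this cut. By exchange, $M\langle a\rangle=M\langle b\rangle$.

By Lemma \ref{models} $b)$ and saturation, the cut $C(M)$ is realized in $M'$ both inside and outside $C(M')$. Choose a realization $b'$ such that $b'\in C(M')$ if and only if $b\in C(N)$. As $b$ and $b'$ have the same $\Lang_0$-type over $M$, there is an $\Lang_0$-isomorphism $M\langle b\rangle\to M\langle b'\rangle$ over $M$ sending $b$ to $b'$. By Lemma \ref{oneside}, applied in $N$ and in $M'$, it also respects the predicate at all realizations of the cut. This is the required embedding.

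Since $U$ eliminates quantifiers and decides every quantifier-free sentence, it is complete. It holds in $(R,C)$, so it axiomatizes $T_{R_0}$.

It follows that every substructure of a model of $T_{R_0}$ is elementary. Given an $\Lang_{R_0}$-formula $\varphi(x,\uy)$ and a tuple $\um$ in a model where $\exists x\,\varphi(x,\um)$ holds, there is therefore a witness $\tau(\um)$ with $\tau$ a term. By compactness, finitely many terms $\tau_1,\dots,\tau_k$ suffice for all models and all $\um$. Selecting the first of $\tau_1(\um),\dots,\tau_k(\um)$ that is a witness defines a Skolem function for $\varphi$.
\end{proof}

In particular $(R_0,C)\preceq(R,C)$. So $R_0$ is also the definable closure of the constants in $(R,C)$, which is how it is introduced in \cite{em}.

\section{Appendix -- the other forms of property $\ast$}

In \cite{em}, property $\ast$ asks that every finite Morley sequence $t_1,\dots,t_n$ in $p$ over $R$ satisfy the following conditions, which are shown there to be equivalent:
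\begin{enumerate}
\item No function definable over $Rt_2\dots t_{n-1}$ takes a cofinal sequence of $C$ to a coinitial sequence of the convex hull of $D$ in $\R$.
\item The type of $t_1$ over $Rt_2\dots t_n$ does not fork over $R$.
\item The reversed sequence is a Morley sequence in $q$ over $R$.
\end{enumerate}
Our proof used only the third. For a reader who prefers to start from one of the other two, we check directly that either suffices.

\begin{proposition}
If condition 3 fails for some Morley sequence in $p$ over $R$, then conditions 1 and 2 both fail for a shortest such sequence.
\end{proposition}
\begin{proof}
Let $t_1,\dots,t_n$ be a shortest one, so $n\geq2$, and put $M=R\langle t_2,\dots,t_{n-1}\rangle$. Condition 3 holds for $t_1,\dots,t_{n-1}$ and for $t_2,\dots,t_n$. Hence $t_1>P\cap M$, and $t_1\leq h(t_n)\in P$ for some $M$-definable function $h$.

Any formula over $Mt_1$ satisfied by $t_n$ holds on a final segment of $C$. So for each $d\in D$ we have $t_1\leq h(c)<d$ for all sufficiently large $c\in C$. Such an $h(c)$ lies in $M$, hence not in $P$, hence in the convex hull of $D$. Thus condition 1 fails.

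Finally, $t_1$ lies in the interval $(t_2,h(t_n)]$. Take an automorphism over $R$ sending $t_2$ to $h(t_n)$. Its powers move this interval to pairwise disjoint intervals, so the formula $t_2<x\leq h(t_n)$ divides over $R$. Thus condition 2 fails.
\end{proof}

\end{document}
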